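\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Convergence of solutions on resistance spaces]{A short proof of the convergence of solutions on approximating resistance spaces}
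\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the approximation theorems of Hinz and Meinert for linear elliptic and parabolic equations with gradient and divergence terms on compact resistance spaces. All terms involving gradients are rewritten as finite sums of energies of products, and a comparison of chord and arc length shows that these energies converge if the limit form is local. One can then pass to the limit directly in the weak formulation, and no theory of variational convergence is needed. The proof uses only some of the original hypotheses, and it gives convergence along the full sequence and in energy norm.
\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

Kigami's resistance forms, \cite{Ki01, Ki03, Ki12}, describe energy on finite graphs, on compact metric graphs and on many fractals, among them p.c.f. self-similar sets, \cite{Ki01}, more general finitely ramified sets, \cite{T08}, and the planar Sierpinski carpet, \cite{BB89}. Each such form determines a gradient and a Hilbert space of vector fields, \cite{CS03, HRT13, IRT12}, and with these one can write down equations that contain drift and divergence terms. On a fractal such terms are in general not integrals against the volume measure, because energy and volume may be mutually singular, \cite{Ku89}. It is therefore not obvious that the equations are limits of their counterparts on graphs.

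Hinz and Meinert, \cite{HM}, proved that they are. Their main result, \cite[Theorem 5.1]{HM}, concerns a finitely ramified set with a local resistance form, exhausted by resistance spaces such as discrete or metric graphs. For coefficients built from piecewise harmonic functions it states that the generators converge in a generalized strong resolvent sense, that the solutions of the elliptic and parabolic problems converge in an $L^2$-sense, and that piecewise harmonic extensions of these solutions converge uniformly along a subsequence. Together with a stability result on a single space, \cite[Theorem 4.1]{HM}, it yields an approximation for general coefficients, \cite[Theorem 5.2]{HM}.

In this article we prove these three results by a shorter route, Theorems \ref{T:main}, \ref{T:single} and \ref{T:general}. The argument rests on two observations. The first is algebraic. If $\cQ$ is the bilinear form of the equation and $w$ is a piecewise harmonic test function, then up to its term of order zero $\cQ(v,w)$ is a finite sum of energies $\cE(p,qv)$, where $p$ and $q$ are polynomials in piecewise harmonic functions. The same formula, with the same $p$ and $q$, holds on the approximating spaces, whether their forms are local or not. The second observation is that these energies converge. If $(\varphi,\psi)$ is a plane curve parametrized by arc length, then
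\[\cE(\varphi(w))+\cE(\psi(w))\leq \cE(w)\]
for any resistance form, with equality for a local one. So if the energies of $w$ converge and the limit form is local, lower semicontinuity forces the energies of $\varphi(w)$ and $\psi(w)$ to converge too, Lemma \ref{L:key}. What remains is a compactness argument of a kind familiar from numerical analysis, Proposition \ref{P:conv}. It gives convergence of the full sequence, and it gives convergence in energy norm, which was listed as an open question in \cite[Subsection 6.3]{HM}. We do not obtain rates.

The proof in \cite{HM} verifies a Mosco type convergence for non-symmetric forms and then applies the theorems of Hino, \cite{Hino98}, and T\"olle, \cite{Toelle10, Toelle26}, within the theory of varying Hilbert spaces of Kuwae and Shioya, \cite{KS03}. The verification involves the Beurling-Deny decomposition, the convergence of energy measures and the vanishing of jump measures, Hardy type estimates on cells, and weak convergence along two different sequences of Hilbert spaces. None of these tools is used below. Beyond elementary functional analysis we quote only basic properties of resistance forms, the chain rule for local Dirichlet forms and the standard theory of sectorial forms. The variational method is also the one used by Suzuki, \cite{Suzuki18}, on RCD spaces, and recently by Ito, \cite{Ito26}, who proves the convergence of Markov chains for drift perturbations of local resistance forms under smallness conditions. For symmetric forms without first order terms see \cite{Croydon, Kasue10, PostSimmer}.

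Several ingredients of our proof are borrowed. From \cite{HM} we take the setting, the use of piecewise harmonic test functions and the use of the Arzel\`a-Ascoli theorem. There the Leibniz rule already serves to turn some of the terms into energies of products; we do this for all terms at once, by an identity that is implicit in the construction of \cite{CS03}. The last step in the proof of Lemma \ref{L:key} is a well-known device, see for instance \cite[Section 6]{AST17}. In that article and in \cite{AH17} convergence of Cheeger energies is shown to imply convergence of gradients, a conclusion similar in spirit to Lemma \ref{L:key}. Proposition \ref{P:conv} follows classical patterns, namely discrete compactness, \cite{Stummel}, Galerkin methods for indefinite forms, \cite{Schatz}, Strang's lemmas, \cite{Ciarlet}, and the treatment of parabolic problems by contour integrals, \cite{FM76}.

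Section \ref{S:forms} collects facts on resistance forms and vector fields. In Section \ref{S:equations} we fix the assumptions and reduce the convergence of solutions to a consistency condition. This condition is checked for a single space in Section \ref{S:single} and for varying spaces in Section \ref{S:varying}. In Section \ref{S:examples} we show that our assumptions follow from those of \cite{HM}, and we discuss discrete approximations without a cell structure.

For any bilinear form we abbreviate $\cE(u,u)$ to $\cE(u)$. Statements in \cite{HM} are numbered as in the arXiv version of July 2020.

\section{Compact resistance spaces and vector fields}\label{S:forms}

Let $(\cE,\cF)$ be a resistance form on a nonempty set $X$, \cite[Definition 2.3.1]{Ki01}, with resistance metric $R$. We assume that $(X,R)$ is compact and call $X$ a \emph{compact resistance space}. For functions $u$ and $v$ on $X$ we write
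\[du(x,y):=u(x)-u(y),\qquad \overline{u}(x,y):=\tfrac12(u(x)+u(y)),\qquad (u\otimes v)(x,y):=u(x)v(y).\]
We use the following facts, see \cite[Section 2.3]{Ki01} and \cite[Section 2]{Ki03}.
\begin{enumerate}
\item[(R1)] $\cF$ is a vector space of real functions that contains the constants and separates points, $\cF$ modulo constants is a Hilbert space with scalar product $\cE$, and $|u(x)-u(y)|^2\leq R(x,y)\cE(u)$ for $u\in\cF$.
\item[(R2)] Let $W_1\subset W_2\subset\dots$ be finite sets with dense union. The traces $\cE_{W_j}(u):=\min\{\cE(v): v=u \text{ on } W_j\}$ are resistance forms on $W_j$, and there are symmetric weights $\kappa_j\geq 0$ such that
\[\cE_{W_j}(u)=I_j((du)^2),\quad\text{where}\quad I_j(k):=\frac12\sum_{x,y\in W_j}\kappa_j(x,y)k(x,y).\]
A function $u\in C(X)$ is in $\cF$ if and only if the non-decreasing sequence $(\cE_{W_j}(u))_j$ is bounded, and then its limit is $\cE(u)$.
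\end{enumerate}

We note three consequences of (R2). First, if $u_m\in\cF$ converge uniformly to $u$ and have bounded energies, then $u\in\cF$ and $\cE(u)\leq\varliminf_m\cE(u_m)$. Second, since $d(uv)=\overline{u}\,dv+\overline{v}\,du$, the space $\cF$ is an algebra and
\begin{equation}\label{E:product}
\cE(uv)^{1/2}\leq \|u\|_{\sup}\,\cE(v)^{1/2}+\|v\|_{\sup}\,\cE(u)^{1/2}.
\end{equation}
In particular $\cF$ is dense in $C(X)$ by the Stone-Weierstrass theorem. Third, let $\varphi,\psi\in C^1(\mathbb{R})$ satisfy $(\varphi')^2+(\psi')^2=1$. A chord of the curve $(\varphi,\psi)$ is no longer than its arc, so $(d\varphi(u))^2+(d\psi(u))^2\leq (du)^2$. For $u\in\cF$ this gives $\varphi(u),\psi(u)\in\cF$ and
\begin{equation}\label{E:chord}
\cE(\varphi(u))+\cE(\psi(u))\leq\cE(u).
\end{equation}

Let $\mu$ be a finite Borel measure on $X$ with full support, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(X,\mu)$. By (R1) and the Arzel\`a-Ascoli theorem, $\cF$ with the norm $\|u\|_{\cF}:=(\cE(u)+\|u\|^2)^{1/2}$ is a Hilbert space that embeds compactly into $C(X)$. Thus $(\cE,\cF)$ is a regular Dirichlet form on $L^2(X,\mu)$.

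The form is called \emph{local} if $\cE(u,v)=0$ whenever $u$ is constant near the support of $v$. For such a form the chain rule, \cite[Theorem 3.2.2]{FOT94}, states that
\[\cE(\varphi(u))=\int_X\varphi'(u)^2\,d\nu_u,\quad u\in\cF,\ \varphi\in C^1(\mathbb{R}),\]
where $\nu_u$ is the measure determined by $\int_X g\,d\nu_u=\cE(gu,u)-\frac12\cE(g,u^2)$, $g\in\cF$. Consequently \emph{equality holds in \eqref{E:chord} if $\cE$ is local}.

The first order calculus can be based on the following identity.

\begin{lemma}\label{L:tensor}
If a finite sum $k=\sum_l p_l\otimes q_l$ with $p_l,q_l\in\cF$ vanishes on the diagonal of $X\times X$, then
\[\lim_j I_j(k)=-\frac12\sum_l\cE(p_l,q_l).\]
\end{lemma}

\begin{proof}
We have $\sum_l dp_l(x,y)\,dq_l(x,y)=-k(x,y)-k(y,x)$. Apply $I_j$ and use the symmetry of $\kappa_j$ and (R2).
\end{proof}

Let $\Omega$ be the linear span of the functions $\overline{g}\,dh$ with $g,h\in\cF$. Since $\overline{g}\,dh-\overline{h}\,dg=h\otimes g-g\otimes h$, it consists of all antisymmetric elements of $\cF\otimes\cF$, and so it is stable under multiplication by $\overline{g}$ for $g\in\cF$. By Lemma \ref{L:tensor} the limit
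\[\langle\xi,\eta\rangle_{\cH}:=\lim_j I_j(\xi\eta),\quad \xi,\eta\in\Omega,\]
exists and does not depend on $(W_j)_j$. Factoring out null vectors and completing, one obtains the Hilbert space $\cH$ of \emph{vector fields}. The \emph{gradient} $\partial u\in\cH$ of $u\in\cF$ is the class of $du$. The product $g\cdot\xi:=\overline{g}\,\xi$ extends by continuity to $g\in C(X)$ and $\xi\in\cH$, each $g$ acts as a symmetric operator, and
\begin{equation}\label{E:action}
\|\partial u\|_{\cH}^2=\cE(u),\qquad \|g\cdot\xi\|_{\cH}\leq\|g\|_{\sup}\|\xi\|_{\cH},\qquad \langle g\cdot\xi,\xi\rangle_{\cH}\geq(\min g)\|\xi\|_{\cH}^2 .
\end{equation}
These are the objects used in \cite[Section 2]{HM}. There all $g\in C(X)$ are admitted in the definition of $\Omega$, which by density leads to the same completion.

\section{Elliptic and parabolic equations along a sequence of spaces}\label{S:equations}

\subsection{Setup and standing assumptions}

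Let $X$, $(\cE,\cF)$ and $\mu$ be as in Section \ref{S:forms}, and let $(X^{(m)})_m$ be an increasing sequence of subsets of $X$ with dense union. Suppose that $X^{(m)}$ carries a resistance form $(\cE^{(m)},\cF^{(m)})$ which makes it a compact resistance space, topologically embedded in $X$, and a finite Borel measure $\mu^{(m)}$ with full support. Its vector fields and gradient are denoted by $\cH^{(m)}$ and $\partial^{(m)}$. We write $\|\cdot\|_m$ and $\langle\cdot,\cdot\rangle_m$ for the norm and the scalar product of $L^2(X^{(m)},\mu^{(m)})$, and $\|\cdot\|_{\sup,m}$ for the supremum norm on $X^{(m)}$. A function on $X$ and its restriction to $X^{(m)}$ are denoted by the same letter, and sequences need only be defined for large $m$.

\begin{assumption}\label{A:main}\mbox{}
\begin{enumerate}
\item[(i)] There are linear maps $P_m:\cF^{(m)}\to\cF$ and numbers $\varepsilon_m\to0$ such that
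\[\cE(P_mv)\leq\cE^{(m)}(v)\quad\text{and}\quad\|v-P_mv\|_{\sup,m}\leq\varepsilon_m\,\cE^{(m)}(v)^{1/2},\quad v\in\cF^{(m)}.\]
\item[(ii)] There is a dense subspace $\cC$ of $\cF$ such that each $w\in\cC$ satisfies $w\in\cF^{(m)}$, $P_mw=w$ and $\cE^{(m)}(w)=\cE(w)$ for all large $m$.
\item[(iii)] There are uniformly bounded linear maps $\Phi_m:L^2(X,\mu)\to L^2(X^{(m)},\mu^{(m)})$ such that $\|\Phi_mf\|_m\to\|f\|$ for all $f\in L^2(X,\mu)$ and $\|\Phi_mg-g\|_m\to0$ for all $g\in\cF$.
\end{enumerate}
\end{assumption}

For a finitely ramified set, $\cC$ will be the space of piecewise harmonic functions and $P_m$ will be linearization followed by harmonic extension, see Subsection \ref{SS:ramified}.

\begin{example}\label{Ex:constant}
On any compact resistance space the constant sequence $X^{(m)}=X$, $\cE^{(m)}=\cE$, $\mu^{(m)}=\mu$ satisfies Assumption \ref{A:main} with $\cC=\cF$ and with identity maps $P_m$ and $\Phi_m$.
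\end{example}

\begin{definition}\mbox{}
\begin{enumerate}
\item[(i)] Functions $f_m\in L^2(X^{(m)},\mu^{(m)})$ converge \emph{KS-strongly} to $f\in L^2(X,\mu)$ if $\|f_m-\Phi_mf\|_m\to0$.
\item[(ii)] For $v_m\in\cF^{(m)}$ and $v\in\cF$ we write $v_m\wto v$ if $\sup_m\cE^{(m)}(v_m)<\infty$ and $\|v_m-v\|_{\sup,m}\to0$.
\end{enumerate}
\end{definition}

Because the $\Phi_m$ are uniformly bounded, (i) is equivalent to the definition in \cite{KS03, HM}. By polarization, scalar products of KS-strongly convergent sequences converge to the scalar product of the limits. The case $f=g=1$ of Assumption \ref{A:main} (iii) shows that the masses $\mu^{(m)}(X^{(m)})$ are bounded. Since $\cF$ is dense in $C(X)$, it follows that
\begin{equation}\label{E:supKS}
g\in C(X)\ \text{ and }\ \|g_m-g\|_{\sup,m}\to0\quad\text{imply}\quad g_m\to g\ \text{ KS-strongly}.
\end{equation}
In particular, $v_m\wto v$ implies KS-strong convergence. The convergence $\wto$ is preserved under linear combinations and, by \eqref{E:product}, under products. For $w\in\cC$ we have $w\wto w$.

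\subsection{Compactness and uniform bounds}

\begin{lemma}\label{L:compact}\mbox{}
\begin{enumerate}
\item[(i)] If $\cE^{(m)}(v_m)+\|v_m\|_{\sup,m}$ is bounded along a subsequence, then $v_m\wto v$ along a further subsequence for some $v\in\cF$.
\item[(ii)] If $v_m\wto v$, then $\cE(v)\leq\varliminf_m\cE^{(m)}(v_m)$.
\item[(iii)] For each $\delta>0$ there is a constant $C_\delta$ such that for all large $m$,
\[\|v\|_{\sup,m}^2\leq\delta\,\cE^{(m)}(v)+C_\delta\|v\|_m^2,\quad v\in\cF^{(m)}.\]
\item[(iv)] The maps $P_m:\cF^{(m)}\to\cF$ are uniformly bounded for large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1) and Assumption \ref{A:main} (i) there is a constant $C$ such that
\begin{equation}\label{E:Pm}
\|P_mv\|_{\sup}+\cE(P_mv)^{1/2}\leq\|v\|_{\sup,m}+C\,\cE^{(m)}(v)^{1/2},\quad v\in\cF^{(m)}.
\end{equation}
In (i) the functions $P_mv_m$ are therefore bounded in $\cF$, and a subsequence converges uniformly to some $v\in\cF$. Along this subsequence Assumption \ref{A:main} (i) gives $v_m\wto v$ and $\cE(v)\leq\varliminf\cE(P_mv_m)\leq\varliminf\cE^{(m)}(v_m)$. This proves (i). Limits under $\wto$ are unique because the $X^{(m)}$ increase to a dense set, so (ii) follows if we start from a subsequence that realizes the lower limit.

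For (iii) we argue as in the usual proof of Ehrling's lemma. If it failed, there would be functions with $\|v_m\|_{\sup,m}=1$, $\cE^{(m)}(v_m)\leq1/\delta$ and $\|v_m\|_m\to0$ along a subsequence. By (i) we may assume $v_m\wto v$. Then $\|v\|=0$, hence $v=0$ everywhere, which contradicts $\|v_m\|_{\sup,m}=1$. Statement (iv) follows from (iii) and \eqref{E:Pm}.
\end{proof}

Let $a\in C(X)$, $b,\hat b\in\cH$ and $c\in L^\infty(X,\mu)$ satisfy
\begin{equation}\label{E:coeff}
a\geq\lambda>0\quad\text{and}\quad\max\big\{\|a\|_{\sup},\|b\|_{\cH},\|\hat b\|_{\cH},\|c\|_{L^\infty}\big\}\leq\Lambda,
\end{equation}
and consider the form
\begin{equation}\label{E:Q}
\cQ(u,v):=\langle a\cdot\partial u,\partial v\rangle_{\cH}-\langle v\cdot b,\partial u\rangle_{\cH}-\langle u\cdot\hat b,\partial v\rangle_{\cH}-\langle cu,v\rangle,\quad u,v\in\cF.
\end{equation}
For the rest of this section let $\cQ^{(m)}$ be forms of the same type on $\cF^{(m)}$ whose coefficients satisfy \eqref{E:coeff} with the same $\lambda$ and $\Lambda$. By \eqref{E:action} the sum of the two middle terms of $\cQ^{(m)}(u)$ is in modulus at most
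\[2\Lambda\|u\|_{\sup,m}\,\cE^{(m)}(u)^{1/2}\leq\frac{\lambda}{4}\cE^{(m)}(u)+\frac{4\Lambda^2}{\lambda}\|u\|_{\sup,m}^2 .\]
So Lemma \ref{L:compact} (iii) with $\delta=\lambda^2/(16\Lambda^2)$ provides constants $C,\omega>0$, independent of $m$, such that
\begin{equation}\label{E:Garding}
|\cQ^{(m)}(u,v)|\leq C\|u\|_{\cF^{(m)}}\|v\|_{\cF^{(m)}}\quad\text{and}\quad\frac{\lambda}{2}\|u\|_{\cF^{(m)}}^2\leq\re\cQ^{(m)}(u)+\omega\|u\|_m^2 .
\end{equation}
By Example \ref{Ex:constant} such estimates hold on any single space. We may therefore assume that \eqref{E:Garding} holds for all $m$ and also for $\cQ$. In particular, all these forms are closed and sectorial. In the rest of this section we allow complex valued functions and extend the forms sesquilinearly. The preceding statements carry over by taking real and imaginary parts.

The generator $\cL$ of $\cQ$ is defined by declaring that $\cL u=f$ if and only if $u\in\cF$, $f\in L^2(X,\mu)$ and $\cQ(u,v)=-\langle f,v\rangle$ for all $v\in\cF$. In this case $u$ is called a \emph{weak solution} of the elliptic equation $\cL u=f$. The \emph{solution} of the parabolic problem $\partial_tu=\cL u$, $u(0)=\mathring{u}$, is $u(t)=e^{t\cL}\mathring{u}$. The generator of $\cQ^{(m)}$ is denoted by $\cL^{(m)}$.

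By \eqref{E:Garding} the numerical ranges of all these operators lie in the sector
\[\Sigma:=\{z\in\mathbb{C}:|\im z|\leq 2C\lambda^{-1}(\omega-\re z)\}.\]
Let $\Gamma$ be the boundary of $\Sigma+1$, oriented upwards. The theory of sectorial forms, \cite[Theorems V.3.2 and VI.2.1 and Section IX.1.6]{Kato80}, shows that the spectrum of $\cL$ is contained in $\Sigma$ and that
\begin{equation}\label{E:contour}
\|(z-\cL)^{-1}\|\leq\frac{1}{\operatorname{dist}(z,\Sigma)},\quad z\notin\Sigma,\qquad\quad e^{t\cL}=\frac{1}{2\pi i}\int_\Gamma e^{tz}(z-\cL)^{-1}\,dz,\quad t>0.
\end{equation}
The resolvent is compact because $\cF$ embeds compactly into $L^2(X,\mu)$, so $z-\cL$ is invertible whenever it is injective. The same statements hold for each $\cL^{(m)}$. As in \cite{HM}, we say that $\cL^{(m)}\to\cL$ in the \emph{KS-generalized strong resolvent sense} if for real $z>\omega$ the KS-strong convergence $f_m\to f$ implies the KS-strong convergence $(z-\cL^{(m)})^{-1}f_m\to(z-\cL)^{-1}f$.

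\subsection{Convergence of solutions for consistent forms}

We call the forms $\cQ^{(m)}$ \emph{consistent} with $\cQ$ if
\begin{equation}\label{E:consistent}
\cQ^{(m)}(v_m,w)\to\cQ(v,w)\quad\text{and}\quad\cQ^{(m)}(w,v_m)\to\cQ(w,v)\quad\text{whenever $v_m\wto v$ and $w\in\cC$.}
\end{equation}
It is enough to check this for real valued functions.

\begin{proposition}\label{P:conv}
Suppose that \eqref{E:consistent} holds and that $f_m\to f$ KS-strongly.
\begin{enumerate}
\item[(i)] If $z\in\mathbb{C}$ and $z-\cL$ is injective, then $z-\cL^{(m)}$ is invertible for large $m$, and $u_m:=(z-\cL^{(m)})^{-1}f_m$ and $u:=(z-\cL)^{-1}f$ satisfy
\begin{equation}\label{E:conclusion}
u_m\wto u\quad\text{and}\quad\|P_mu_m-u\|_{\cF}\to0.
\end{equation}
\item[(ii)] For each $t>0$ the functions $u_m:=e^{t\cL^{(m)}}f_m$ and $u:=e^{t\cL}f$ satisfy \eqref{E:conclusion}.
\end{enumerate}
\end{proposition}

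\begin{proof}
The equation $(z-\cL^{(m)})u_m=f_m$ means that
\begin{equation}\label{E:weak}
\cQ^{(m)}(u_m,v)=\langle f_m-zu_m,v\rangle_m,\quad v\in\cF^{(m)}.
\end{equation}
Suppose first that along some subsequence we are given solutions $u_m$ for which $\|u_m\|_m$ is bounded. Taking $v=u_m$ and using \eqref{E:Garding}, we see that $\|u_m\|_{\cF^{(m)}}$ is bounded. By Lemma \ref{L:compact} (iii) and (i) we have $u_m\wto\widetilde u$ along a further subsequence. Taking $v=w\in\cC$ and using \eqref{E:consistent}, we obtain $\cQ(\widetilde u,w)=\langle f-z\widetilde u,w\rangle$. Since $\cC$ is dense in $\cF$, this says that $(z-\cL)\widetilde u=f$, and so $\widetilde u=u$.

Applied with $f=0$, this argument excludes a subsequence with $\|u_m\|_m=1$ and $\|(z-\cL^{(m)})u_m\|_m\to0$. Hence for large $m$ the operators $z-\cL^{(m)}$ are injective, therefore invertible, and their inverses are uniformly bounded. The argument now applies to every subsequence of $u_m=(z-\cL^{(m)})^{-1}f_m$, and it follows that $u_m\wto u$.

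Next let $w\in\cC$ and put $r_m:=u_m-w$ and $r:=u-w$. Then $r_m\wto r$, and by \eqref{E:weak} and \eqref{E:consistent},
\[\cQ^{(m)}(r_m)=\langle f_m-zu_m,r_m\rangle_m-\cQ^{(m)}(w,r_m)\ \longrightarrow\ \langle f-zu,r\rangle-\cQ(w,r)=\cQ(r).\]
Since also $\|r_m\|_m\to\|r\|$, the estimates \eqref{E:Garding} give $\varlimsup_m\|r_m\|_{\cF^{(m)}}^2\leq2\lambda^{-1}(C+\omega)\|r\|_{\cF}^2$. For large $m$ we have $P_mu_m-u=P_mr_m-r$. By Lemma \ref{L:compact} (iv), therefore, $\varlimsup_m\|P_mu_m-u\|_{\cF}\leq C'\|u-w\|_{\cF}$ with $C'$ independent of $w$. The density of $\cC$ completes the proof of (i).

To prove (ii), note that by \eqref{E:contour} the resolvents are bounded uniformly in $m$ and $z\in\Gamma$. Testing \eqref{E:weak} with its solution and using \eqref{E:Garding} gives
\[\|(z-\cL^{(m)})^{-1}f_m\|_{\cF^{(m)}}\leq C''(1+|z|)^{1/2},\quad z\in\Gamma,\]
with $C''$ independent of $m$, and similarly on $X$. Since $|e^{tz}|$ decays exponentially along $\Gamma$, the contour integral for $u_m=e^{t\cL^{(m)}}f_m$ converges in $\cF^{(m)}$, and $\|u_m\|_{\cF^{(m)}}$ is bounded. By (i), Lemma \ref{L:compact} (iv) and dominated convergence,
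\[\|P_mu_m-u\|_{\cF}\leq\frac{1}{2\pi}\int_\Gamma|e^{tz}|\,\big\|P_m(z-\cL^{(m)})^{-1}f_m-(z-\cL)^{-1}f\big\|_{\cF}\,|dz|\ \longrightarrow\ 0.\]
Together with Assumption \ref{A:main} (i) this also shows that $u_m\wto u$.
\end{proof}

\section{Varying coefficients on a single space}\label{S:single}

Let $X$, $(\cE,\cF)$ and $\mu$ be as in Section \ref{S:forms}; the form need not be local. Let $a\in C(X)$ be strictly positive, let $b,\hat b\in\cH$ and $c\in L^\infty(X,\mu)$, and let $\cL$ be the generator of the form $\cQ$ in \eqref{E:Q}. The next result contains \cite[Theorem 4.1]{HM}.

\begin{theorem}\label{T:single}
Suppose that $a_m\to a$ in $C(X)$ and that $b_m\to b$ and $\hat b_m\to\hat b$ in $\cH$. Let $\cL_m$ be the generator of the form $\cQ_m$ with coefficients $a_m$, $b_m$, $\hat b_m$ and $c$. Then $\cL_m\to\cL$ in the strong resolvent sense. Moreover:
\begin{enumerate}
\item[(i)] If $f\in L^2(X,\mu)$ and $\cL u=f$ has a unique weak solution $u$, then $\cL_mu_m=f$ has a unique weak solution $u_m$ for large $m$, and $u_m\to u$ in $\cF$.
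\item[(ii)] If $\mathring u\in L^2(X,\mu)$ and $t>0$, then $e^{t\cL_m}\mathring u\to e^{t\cL}\mathring u$ in $\cF$.
\end{enumerate}
In both cases the convergence also holds uniformly on $X$ and in $L^2(X,\mu)$.
\end{theorem}

\begin{proof}
We use Example \ref{Ex:constant}. For large $m$ the bounds \eqref{E:coeff} hold with common constants. By \eqref{E:action} and the embedding $\cF\subset C(X)$ we have $|\cQ_m(u,v)-\cQ(u,v)|\leq\eta_m\|u\|_{\cF}\|v\|_{\cF}$ with $\eta_m\to0$. If $v_m\wto v$, then $(v_m)_m$ is bounded in $\cF$ and converges uniformly to $v$, so it converges to $v$ weakly in $\cF$. These two facts give \eqref{E:consistent}, and Proposition \ref{P:conv} applies. In (i) uniqueness means that $\cL$ is injective, so we may take $z=0$.
\end{proof}

\section{Approximation along varying spaces}\label{S:varying}

In this section Assumption \ref{A:main} is in force and $(\cE,\cF)$ is \emph{local}. The forms $\cE^{(m)}$ need not be local.

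\subsection{Coefficients built from test functions}\label{SS:core}

Let $a\in\cC$ be strictly positive, let $c\in C(X)$, and let
\begin{equation}\label{E:fields}
b=\sum_ig_i\cdot\partial h_i\quad\text{and}\quad\hat b=\sum_i\hat g_i\cdot\partial\hat h_i
\end{equation}
be finite sums with $g_i,h_i,\hat g_i,\hat h_i\in\cC$. Let $\cQ$ be as in \eqref{E:Q}. For $m$ so large that $a$ and the functions in \eqref{E:fields} belong to $\cF^{(m)}$, let $\cQ^{(m)}$ be the form on $\cF^{(m)}$ whose coefficients are the restrictions of $a$ and $c$ and the vector fields
\[b^{(m)}:=\sum_ig_i\cdot\partial^{(m)}h_i\quad\text{and}\quad\hat b^{(m)}:=\sum_i\hat g_i\cdot\partial^{(m)}\hat h_i .\]
As before, $\cL$ and $\cL^{(m)}$ denote the generators. The following is the main theorem.

\begin{theorem}\label{T:main}
We have $\cL^{(m)}\to\cL$ in the KS-generalized strong resolvent sense. Moreover:
\begin{enumerate}
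\item[(i)] If $f\in L^2(X,\mu)$ and $\cL u=f$ has a unique weak solution $u$, then $\cL^{(m)}u_m=\Phi_mf$ has a unique weak solution $u_m$ for large $m$. We have $u_m\to u$ KS-strongly, and $P_mu_m\to u$ in $\cF$ and uniformly on $X$.
\item[(ii)] Let $\mathring u\in L^2(X,\mu)$, $u(t)=e^{t\cL}\mathring u$ and $u_m(t)=e^{t\cL^{(m)}}\Phi_m\mathring u$. For each $t>0$ we have $u_m(t)\to u(t)$ KS-strongly, and $P_mu_m(t)\to u(t)$ in $\cF$ and uniformly on $X$.
\end{enumerate}
\end{theorem}

Let $\cA\subset\cF$ be the algebra generated by $\cC$ and the constants. Since $\wto$ is preserved under sums and products, each $p\in\cA$ lies in $\cF^{(m)}$ for large $m$ and satisfies $p\wto p$. Locality enters the proof of Theorem \ref{T:main} only through the next lemma.

\begin{lemma}\label{L:key}
If $p\in\cA$ and $v_m\wto v$, then $\cE^{(m)}(p,v_m)\to\cE(p,v)$.
\end{lemma}

\begin{proof}
By polarization, $\cA$ is spanned by the powers $w^k$ with $w\in\cC$ and $k\geq0$. Since $w$ is bounded, each such power is a constant multiple of a function $\varphi(w)$ with $\varphi\in C^1(\mathbb{R})$ and $|\varphi'|\leq1$. We may therefore assume that $p=\varphi(w)$. Let $\psi$ be a primitive of $(1-(\varphi')^2)^{1/2}$ and put $q:=\psi(w)$. We use the inequality \eqref{E:chord} on $X^{(m)}$ and the corresponding equality on $X$. For large $m$ they give
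\[\cE^{(m)}(p)+\cE^{(m)}(q)\leq\cE^{(m)}(w)=\cE(w)=\cE(p)+\cE(q).\]
In particular $q\wto q$. By Lemma \ref{L:compact} (ii) we have $\cE(q)\leq\varliminf_m\cE^{(m)}(q)$, and so $\varlimsup_m\cE^{(m)}(p)\leq\cE(p)$. Now apply Lemma \ref{L:compact} (ii) to $p+sv_m\wto p+sv$, where $s\in\mathbb{R}$. This yields
\[\cE(p)+2s\,\cE(p,v)\leq\cE(p+sv)\leq\cE(p)+\varliminf_m\big(2s\,\cE^{(m)}(p,v_m)\big)+s^2\sup_m\cE^{(m)}(v_m).\]
Subtract $\cE(p)$, divide by $2|s|$, and let $s$ tend to zero from above and from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For large $m$ we have $\|b^{(m)}\|_{\cH^{(m)}}\leq\sum_i\|g_i\|_{\sup}\cE(h_i)^{1/2}$, and similarly for $\hat b^{(m)}$. Hence \eqref{E:coeff} holds with common constants. All statements follow from Proposition \ref{P:conv}, with $z=0$ in the case of (i), once \eqref{E:consistent} is known. Exchanging the two arguments of the forms amounts to exchanging $b$ and $\hat b$, so it suffices to prove the first limit in \eqref{E:consistent}.

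Fix $w\in\cC$. By the definition of $\cH$ we have $\cQ(v,w)+\langle cv,w\rangle=\lim_jI_j(k_v)$ for $v\in\cF$, where
\[k_v:=\overline{a}\,dv\,dw-\sum_i\overline{w}\;\overline{g_i}\,dh_i\,dv-\sum_i\overline{v}\;\overline{\hat g_i}\,d\hat h_i\,dw .\]
This function vanishes on the diagonal. Multiplying out, we write it as a finite sum of terms, each of which has the form $p_l\otimes(q_lv)$ or $(q_lv)\otimes p_l$ with $p_l,q_l\in\cA$ independent of $v$. The expansion is a pointwise identity, so it is equally valid on $X^{(m)}\times X^{(m)}$ for $v\in\cF^{(m)}$. Lemma \ref{L:tensor}, applied on $X$ and, for large $m$, on $X^{(m)}$, gives
\begin{align*}
\cQ(v,w)&=-\frac12\sum_l\cE(p_l,q_lv)-\langle cv,w\rangle,&&v\in\cF,\\
\cQ^{(m)}(v,w)&=-\frac12\sum_l\cE^{(m)}(p_l,q_lv)-\langle cv,w\rangle_m,&&v\in\cF^{(m)}.
\end{align*}
Now let $v_m\wto v$. Then $q_lv_m\wto q_lv$, and Lemma \ref{L:key} shows that $\cE^{(m)}(p_l,q_lv_m)\to\cE(p_l,q_lv)$ for each $l$. By \eqref{E:supKS} we also have $\langle cv_m,w\rangle_m\to\langle cv,w\rangle$. Hence $\cQ^{(m)}(v_m,w)\to\cQ(v,w)$.
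\end{proof}

\begin{remark}
For the principal part the expansion is the familiar identity
\[2\langle a\cdot\partial v,\partial w\rangle_{\cH}=\cE(aw,v)+\cE(w,av)-\cE(a,wv).\]
In the first order terms the vector fields $w\cdot(g\cdot\partial^{(m)}h)$ and $(wg)\cdot\partial^{(m)}h$ may differ if $\cE^{(m)}$ has jumps. We never have to estimate this difference, because the expansion is exact on each space.
\end{remark}

\subsection{General coefficients}

Now let $a\in C(X)$ be strictly positive, let $b,\hat b\in\cH$ be arbitrary and let $c\in C(X)$. Let $\cL$ be the generator of the form \eqref{E:Q}. The space $\cC$ is dense in $\cF$ and hence in $C(X)$, and by \eqref{E:action} the sums of type \eqref{E:fields} are dense in $\cH$. So we can choose strictly positive $a_n\in\cC$ and vector fields $b_n$, $\hat b_n$ of type \eqref{E:fields} such that $a_n\to a$ uniformly and $b_n\to b$, $\hat b_n\to\hat b$ in $\cH$.

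Let $\cQ^{(n,m)}$ be the form on $\cF^{(m)}$ that Subsection \ref{SS:core} associates with $a_n$, $b_n$, $\hat b_n$ and $c$. For each $n$ this leaves out finitely many $m$, and for these we use the coefficients $1$, $0$, $0$ and $c$. By \eqref{E:Garding} all the forms $\cQ^{(n,m)}$ are closed and sectorial. We write $\cL^{(n,m)}$ for their generators.

\begin{theorem}\label{T:general}\mbox{}
\begin{enumerate}
\item[(i)] Let $f\in L^2(X,\mu)$ and suppose that $\cL u=f$ has a unique weak solution $u$. If $n$ is large, and $m$ is large depending on $n$, then $\cL^{(n,m)}u_n^{(m)}=\Phi_mf$ has a unique weak solution $u_n^{(m)}$, and
\begin{equation}\label{E:double}
\lim_n\varlimsup_m\Big(\big\|P_mu_n^{(m)}-u\big\|_{\cF}+\big\|P_mu_n^{(m)}-u\big\|_{\sup}\Big)=0.
\end{equation}
\item[(ii)] If $\mathring u\in L^2(X,\mu)$ and $t>0$, then \eqref{E:double} holds for $u=e^{t\cL}\mathring u$ and $u_n^{(m)}=e^{t\cL^{(n,m)}}\Phi_m\mathring u$.
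\end{enumerate}
\end{theorem}

\begin{proof}
In either case let $u_n$ be the solution of the corresponding problem on $X$ with coefficients $a_n$, $b_n$, $\hat b_n$ and $c$. By Theorem \ref{T:single} it exists and is unique for large $n$, and $u_n\to u$ in $\cF$. For each such $n$, Theorem \ref{T:main} shows that $u_n^{(m)}$ is well defined for large $m$ and that $P_mu_n^{(m)}\to u_n$ in $\cF$. Since $\cF$ embeds into $C(X)$, we obtain \eqref{E:double}.
\end{proof}

\section{Finitely ramified sets and graph approximations}\label{S:examples}

\subsection{The setting of Hinz and Meinert}\label{SS:ramified}

We check that Theorems \ref{T:main} and \ref{T:general} contain \cite[Theorems 5.1 and 5.2]{HM}. In \cite[Subsection 5.1]{HM} the space $X$ is a finitely ramified set with a local resistance form that makes it a compact resistance space. Its finite vertex sets $V_m$ increase and have dense union. Let $H_mu$ be the function of least energy that agrees with $u$ on $V_m$, and let $H_m(X):=H_m(\cF)$ be the space of $m$-harmonic functions. The sets $X^{(m)}\supset V_m$ are increasing compact resistance spaces, topologically embedded in $X$, and all measures are finite with full support. The hypotheses of \cite{HM} include the following.
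\begin{enumerate}
\item[(a)] Restriction to $X^{(m)}$ maps $H_m(X)$ injectively into $\cF^{(m)}$ and preserves energy, \cite[Assumption 5.3 (i)]{HM}. The inverse of this map is denoted by $\ext_m$. The projection $H_m^{(m)}$ of $\cF^{(m)}$ onto its image fixes the constants and is $\cE^{(m)}$-orthogonal.
\item[(b)] If $\sup_m\cE^{(m)}(v_m)<\infty$, then $\|v_m-H_m^{(m)}v_m\|_{\sup,m}\to0$, \cite[Assumption 5.4 (i)]{HM}.
\item[(c)] There are maps $\Phi_m$ as in Assumption \ref{A:main} (iii). This is part of \cite[Assumption 5.5 (ii) and (iii)]{HM}.
\end{enumerate}
We set
\[P_m:=\ext_mH_m^{(m)}\quad\text{and}\quad\cC:=\bigcup_nH_n(X).\]
By (a) we have $\cE(P_mv)=\cE^{(m)}(H_m^{(m)}v)\leq\cE^{(m)}(v)$. The quantities
\[\varepsilon_m:=\sup\big\{\|v-H_m^{(m)}v\|_{\sup,m}:\ \cE^{(m)}(v)\leq1\big\}\]
tend to zero, for otherwise we could select a sequence that violates (b). This gives Assumption \ref{A:main} (i). For $u\in\cF$ the function $u-H_mu$ vanishes on $V_m$, and $\cE(u-H_mu)=\cE(u)-\cE_{V_m}(u)\to0$ by (R2). By (R1) it follows that
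\begin{equation}\label{E:Hm}
H_mu\to u\quad\text{in $\cF$ and uniformly on $X$.}
\end{equation}
Since the spaces $H_n(X)$ increase, $\cC$ is a dense subspace of $\cF$, and the rest of Assumption \ref{A:main} (ii) follows from (a). Part (iii) is (c).

In \cite{HM} ellipticity of $a\in\cF$ is stated as $\langle a\cdot\xi,\xi\rangle_{\cH}\geq\lambda\|\xi\|_{\cH}^2$ for all $\xi\in\cH$. This implies $a\geq\lambda$, unless $X$ is a single point, in which case $a$ plays no role. Indeed, if the open set $\{a<\lambda\}$ were nonempty, it would contain the support of a nonconstant $u\in\cF$; take the positive part of a suitable element of the dense subspace $\cF$ of $C(X)$. By locality $\nu_u$ is concentrated on the support of $u$. Lemma \ref{L:tensor} would then give the contradiction
\[\langle a\cdot\partial u,\partial u\rangle_{\cH}=\cE(au,u)-\tfrac12\cE(a,u^2)=\int_Xa\,d\nu_u<\lambda\,\cE(u).\]

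Thus the coefficients admitted in \cite[Theorems 5.1 and 5.2]{HM} are admitted in Theorems \ref{T:main} and \ref{T:general}, respectively. Both results of \cite{HM} follow, with full sequences in place of subsequences. In particular, this covers the discrete and metric graph approximations of \cite[Section 6]{HM}.

\begin{remark}
We have not used the remaining hypotheses of \cite{HM}. These are the decay of cell diameters (Assumption 5.2), the convergence of energy measures (Assumption 5.3 (ii)), the condition on products (Assumption 5.4 (ii)), the lower volume bounds (Assumption 5.5 (i)), the condition on $\Phi_m^\ast\Phi_m$ in Assumption 5.5 (ii), and Assumption 5.5 (iv).
\end{remark}

\subsection{Discrete approximations without a cell structure}

Let $X$ be any compact resistance space with a local form, let $\mu$ be a finite Borel measure with full support, and let $(V_m)_m$ be any increasing sequence of nonempty finite sets with dense union. Take $X^{(m)}=V_m$ and $\cE^{(m)}=\cE_{V_m}$, let $P_m$ be the extension of least energy, and define $H_m$ and $\cC$ as above. Then \eqref{E:Hm} holds, and so do parts (i) and (ii) of Assumption \ref{A:main}, with $\varepsilon_m=0$.

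The functions $\chi_{x,m}:=P_m\mathbf{1}_{\{x\}}$, $x\in V_m$, are nonnegative and sum to one. As in \cite{PostSimmer, HM} we put
\[\mu^{(m)}(\{x\}):=\int_X\chi_{x,m}\,d\mu\quad\text{and}\quad\Phi_mf(x):=\frac{1}{\mu^{(m)}(\{x\})}\int_Xf\chi_{x,m}\,d\mu,\quad x\in V_m.\]
By Jensen's inequality $\Phi_m$ is a contraction. For $g\in\cF$ the same inequality and \eqref{E:Hm} give
\[\|\Phi_mg-g\|_m^2\leq\int_X\sum_{x\in V_m}(g-g(x))^2\chi_{x,m}\,d\mu=\int_X\big(g^2-2gH_mg+H_m(g^2)\big)\,d\mu\to0,\]
and we also have $\|g\|_m^2=\int_XH_m(g^2)\,d\mu\to\|g\|^2$. Since $\cF$ is dense in $L^2(X,\mu)$, Assumption \ref{A:main} (iii) follows.

Theorems \ref{T:main} and \ref{T:general} therefore apply to the traces of any local form on a compact resistance space, for example to those of the standard form on the planar Sierpinski carpet. For $a=1$, $\hat b=0$, $c=0$ and a slightly different discretization of the drift, approximations by such traces are the subject of \cite{Ito26}.

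\end{document}
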